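\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\nul}{\varnothing}

\title[Uniquely homogeneous spaces]{Uniquely homogeneous spaces with prescribed group and weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is uniquely homogeneous if any point can be moved to any point by
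exactly one homeomorphism. We determine the homeomorphism groups of such
spaces. A group with more than two elements occurs for a Hausdorff space
if and only if it is infinite, and for a Tychonoff space if and only if
it has at least continuum many elements. The Tychonoff space can be
chosen with weight equal to the order of the group. Uniquely homogeneous
spaces therefore have arbitrarily large weight, which answers a question
of Arhangel'skii and van Mill. We also construct a uniquely homogeneous
complete metric space of weight $\kappa$ for every infinite cardinal
$\kappa=\kappa^{\aleph_0}$. All results hold in ZFC.
\end{abstract}
\maketitle

\section{Introduction}
All spaces are nonempty, and $\cc$ is the cardinality of the continuum.
A space $X$ is \emph{uniquely homogeneous} if for all $x,y\in X$ exactly
one member of its homeomorphism group $\Homeo(X)$ sends $x$ to $y$. For a
group $G$ and $g\in G$, put
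\[
 R_g(x)=xg,\qquad R(G)=\{R_g:g\in G\}.
\]
A topology $\tau$ on the set $G$ \emph{realizes} $G$ if
\[
 \Homeo(G,\tau)=R(G).
\]
Left translations and inversion are not required to be continuous. A
sharply transitive group can be identified with the set on which it acts.
Hence the uniquely homogeneous spaces with homeomorphism group isomorphic
to $G$ are, up to homeomorphism, the spaces $(G,\tau)$ with $\tau$
realizing $G$.

By a theorem of de Groot \cite{deGroot}, every group is the homeomorphism
group of some space. His spaces have many orbits, and the differences
between the orbits are what excludes unwanted homeomorphisms. We show
that a single orbit is enough, subject only to a condition on the order
of the group.

\begin{theorem}[Sharp Tychonoff realization]\label{thm:tych}
A group $G$ with more than two elements is realized by a Tychonoff
topology if and only if $|G|\geq\cc$. In that case the topology can be
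chosen connected and of weight $|G|$.
\end{theorem}

\begin{theorem}[Sharp Hausdorff realization]\label{thm:haus}
A group $G$ with more than two elements is realized by a Hausdorff
topology if and only if it is infinite. In that case the topology can be
chosen connected.
\end{theorem}

\begin{example}[The integers and the reals]
There is a connected Hausdorff topology on $\mathbb Z$ whose only
homeomorphisms are the shifts, and no Tychonoff topology has this
property. The additive group $\mathbb R$ is realized by a connected
Tychonoff topology. Neither group is realized by a group topology or by a
translation-invariant metric, since $x\mapsto-x$ would then be an
additional homeomorphism.
\end{example}

\subsection*{Large weight}
Arhangel'skii and van Mill asked whether there are uniquely homogeneous
spaces of arbitrarily large weight; see \cite{AvM,AvMsurvey}.
Theorem~\ref{thm:tych} gives a positive answer in every weight
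$\kappa\geq\cc$. If the group is not prescribed, the spaces can be made
completely metrizable.

\begin{theorem}[Complete metric examples]\label{thm:metric}
For every infinite cardinal $\kappa=\kappa^{\aleph_0}$ there is a
uniquely homogeneous complete metric space of weight $\kappa$. All its
homeomorphisms are isometries.
\end{theorem}

\subsection*{Idea of the proofs}
For Theorem~\ref{thm:tych} we embed $G$ in $C^G$, where $C$ is a Cook
continuum, as the shift orbit of a single function. Ranks along a chain
of subgroups control which countable patterns occur in this orbit
uncountably often (Lemma~\ref{lem:sparse}). All finite patterns occur,
and this forces every homeomorphism to be a permutation of coordinates
(Lemma~\ref{lem:proj}). The infinite patterns record a well-order of $G$,
and this forces the permutation to be a translation.

In a Hausdorff space, a set can lie almost entirely in the closure of
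every neighborhood of several different points. For
Theorem~\ref{thm:haus} we prescribe the sets of points that arise in this
way (Lemma~\ref{lem:limits}). They form a hypergraph on $G$ with
automorphism group $R(G)$ (Lemma~\ref{lem:hyper}).

For Theorem~\ref{thm:metric} we glue copies of a large rigid space in a
tree-like pattern. The points are reduced words, possibly infinite, of
finite total length. Cut points determine the order of the letters in a
word, and the rigid pieces determine the letters themselves.

\subsection*{Related work}
\paragraph{Unique homogeneity.}
The subject began with a question of Burgess about continua. Following
work of Ungar \cite{Ungar}, Barit and Renaud \cite{BaritRenaud} showed
that a uniquely homogeneous locally compact separable metric space has at
most two points. Van Mill \cite{vanMill} constructed an infinite example,
a separable metrizable topological group of exponent two. Arhangel'skii
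and van Mill \cite{AvM} proved that the nontrivial examples are connected
and constructed further ones. These two papers are the closest
predecessors of the present one. Their constructions produce particular
groups, whereas in Theorems~\ref{thm:tych} and~\ref{thm:haus} the group
is arbitrary.

\paragraph{Regular representations.}
The corresponding problem for infinite digraphs was solved by Babai
\cite{Babai}. For graphs and invariant metrics, see Sutherland
\cite{SutherlandWatkins,SutherlandColor}. Those structures are discrete
and do not restrict homeomorphisms. The maximum rule \eqref{eq:max} for
ranks along a subgroup chain appears in
\cite[Section~2.2]{SutherlandColor}. Lemma~\ref{lem:thin} is a form of
the familiar construction of thin sets, due to Chou \cite{Chou}.

\paragraph{Topological tools.}
Lemma~\ref{lem:proj} combines Herrlich's argument on powers of strongly
rigid spaces \cite{Herrlich} with Arhangel'skii's factorization lemma for
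dense subspaces of products \cite{Arh}. The convergence used in
Section~\ref{sec:haus} is Veli\v cko's $\theta$-convergence
\cite{Velicko}; obtaining connectedness from intersecting closures goes
back to examples such as Bing's \cite{Bing}. In
Section~\ref{sec:metric}, the replacement of arcs by rigid continua is
de Groot's method. The space of words is modeled on the covering
$\mathbb R$-trees of Berestovskii and Plaut \cite{BP} and the tree-graded
spaces of Dru\c tu and Sapir \cite{DS}.

\subsection*{Consequences and organization}
\begin{corollary}[Exact cardinalities]\label{cor:card}
Let $\kappa>2$ be a cardinal. A uniquely homogeneous Hausdorff space with
$\kappa$ points exists if and only if $\kappa$ is infinite. A uniquely
homogeneous Tychonoff space with $\kappa$ points exists if and only if
$\kappa\geq\cc$.
\end{corollary}

Section~\ref{sec:prelim} contains the preliminary lemmas. The three
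constructions occupy Sections~\ref{sec:tych}, \ref{sec:haus}
and~\ref{sec:metric}, and can be read independently of one another.
Section~\ref{sec:sharp} proves the lower bounds and completes the proofs
of Theorems~\ref{thm:tych} and~\ref{thm:haus}.

\subsection*{Notation, conventions and dependencies}
The identity of a group is $e$, cardinals are initial ordinals, and $\sd$
is symmetric difference. For $A\subseteq J$, the map
$\pr_A:C^J\to C^A$ is restriction.

Besides elementary topology, the proofs use three classical results.
\begin{enumerate}
\item There is a nondegenerate compact connected metric space $C$ whose
only continuous self-maps are the constants and the identity
(Cook \cite{Cook}).
\item In a product of separable spaces, every family of pairwise disjoint
nonempty open sets is countable \cite[Section~2.3]{Engelking}.
\item A nondegenerate metric continuum that is disconnected by the
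removal of any two points is a simple closed curve (Moore; see
\cite[Chapter~IX]{Nadler}).
\end{enumerate}
We fix $C$ as in (1), together with a point $o\in C$. The \emph{support}
of a function $t$ with values in $C$ is $\supp t=\{a:t(a)\neq o\}$.

\section{Projections, ranks and disjoint translates}\label{sec:prelim}

\subsection{Maps into a Cook continuum}

\begin{lemma}[Only projections]\label{lem:proj}
Let $X\subseteq C^J$. Suppose that, for every countable $A\subseteq J$,
the set $\pr_A(X)$ contains all finitely supported points of $C^A$. Then
$X$ is dense in $C^J$, and every continuous map $\varphi:X\to C$ is
constant or is the restriction of a coordinate projection.
\end{lemma}

\begin{proof}
Density follows by taking $A$ finite.

\emph{Finite powers.} Let $\psi:C^n\to C$ be continuous. For each
$y\in C^{n-1}$, the map $\psi(\cdot,y)$ is the identity or a constant.
These alternatives define disjoint closed subsets of the connected space
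$C^{n-1}$. So either $\psi$ is the first projection or it does not depend
on the first coordinate. By induction, $\psi$ is constant or a
projection.

\emph{Factorization.} Let $\mathcal B$ be a countable base of $C$. For
$U\in\mathcal B$ choose an open $O_U\subseteq C^J$ with
$O_U\cap X=\varphi^{-1}(U)$, and a maximal disjoint family of nonempty
basic open boxes in $O_U$. This family is countable, and its union is
dense in $O_U$. Let $A$ be the countable set of all coordinates
restricted by any of these boxes, for any $U$. Since $\pr_A$ is open and
continuous, the interior of $\overline{O_U}$ has the form
$\pr_A^{-1}(V_U)$ with $V_U$ open. Density of $X$ gives
\[
 \varphi^{-1}(U)\subseteq X\cap\pr_A^{-1}(V_U)
 \subseteq\varphi^{-1}(\overline U).
\]
Thus, if $\varphi(t)\in U$, then $\varphi(t')\in\overline U$ for every
$t'\in X$ whose restriction to $A$ lies in the neighborhood $V_U$ of
$\pr_A(t)$. As $C$ is metrizable, $\varphi=\psi\circ\pr_A$ for a
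well-defined continuous map $\psi:\pr_A(X)\to C$.

\emph{Conclusion.} For finite $F\subseteq A$, the points supported in $F$
form a copy of $C^F$ inside $\pr_A(X)$. On this copy $\psi$ is constant
or a projection. If it is the projection to $a$ on one copy, it is the
projection to $a$ on every larger copy. Otherwise it takes the same
constant value on all copies. The union of the copies is dense in
$\pr_A(X)$, so the same description holds for $\psi$, and hence for
$\varphi$.
\end{proof}

\subsection{Ranks and prescribed patterns}
A \emph{pattern} on a group $G$ is a function $\pi:G\to C$ with countable
support. Its \emph{shifts} are the patterns $a\mapsto\pi(ga)$, for
$g\in G$.

\begin{lemma}[Sparse realization of patterns]\label{lem:sparse}
Let $G$ be a group of uncountable cardinality $\kappa$. Let $\mathcal P$
be a set of at most $\kappa$ patterns that contains, for each $a\in G$,
a pattern with support $\{a\}$. There is a function $f:G\to C$ with
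uncountable support such that the functions
\[
 f_x(a)=f(xa)\qquad(x,a\in G)
\]
have the following properties.
\begin{enumerate}
\item[(a)] For every $\pi\in\mathcal P$ and every countable
$A\subseteq G$, some $f_x$ agrees with $\pi$ on $A$.
\item[(b)] For every countable $A\subseteq G$ and all but countably many
$x\in G$, the function $f_x$ agrees on $A$ with a shift of a member of
$\mathcal P$.
\item[(c)] The functions $f_x$, $x\in G$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
List $\mathcal P$ as $(\pi_\alpha)_{\alpha<\kappa}$, with each member
occurring $\kappa$ times. Recursively, let $K_\alpha$ be the subgroup
generated by the elements $y_\beta$ with $\beta<\alpha$ and the supports
of the $\pi_\beta$ with $\beta\leq\alpha$, and choose
$y_\alpha\notin K_\alpha$. This is possible because
$|K_\alpha|\leq|\alpha|+\aleph_0<\kappa$. The subgroups $K_\alpha$
increase and cover $G$. Let $\rk(g)$ be the least $\alpha$ with
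$g\in K_\alpha$. Since the $K_\alpha$ are subgroups,
$\rk(g^{-1})=\rk(g)$, and
\begin{equation}\label{eq:max}
 \rk(uv)=\max\{\rk(u),\rk(v)\}\qquad\text{if }\rk(u)\neq\rk(v).
\end{equation}
In particular, every element of the countable set
$S_\alpha=y_\alpha\supp\pi_\alpha$ has rank $\alpha+1$. These sets are
therefore pairwise disjoint. Define
\[
 f(y_\alpha a)=\pi_\alpha(a)\qquad(a\in\supp\pi_\alpha),
\]
and put $f=o$ outside $S=\bigcup_\alpha S_\alpha$. The support $S$ is
uncountable, but has only countably many elements of each rank.

(a) Fix $a\in G$ and put $\rho=\rk(a)$. If $\alpha\geq\rho$, then
$y_\alpha a$ has rank $\alpha+1$. It can lie in no $S_\beta$ with
$\beta\neq\alpha$, so $f(y_\alpha a)=\pi_\alpha(a)$. If $\alpha+1<\rho$,
then $\pi_\alpha(a)=o$ and $y_\alpha a$ has rank $\rho$. The $y_\alpha$
are distinct, so $y_\alpha a\in S$ for only countably many such $\alpha$.
At most one $\alpha$ falls under neither case. Hence
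\[
 f_{y_\alpha}(a)=\pi_\alpha(a)
 \qquad\text{for all but countably many }\alpha.
\]
Given $\pi$ and $A$, choose an index $\alpha$ with $\pi_\alpha=\pi$ that
is exceptional for no $a\in A$.

(b) Suppose that $xa\in S_\alpha$ and $xb\in S_\beta$, where $a,b\in A$
and $\alpha<\beta$. By \eqref{eq:max}, the element
$a^{-1}b=(xa)^{-1}(xb)$ has rank $\beta+1$. So the pair $(a,b)$
determines $\beta$, and $x$ lies in the countable set $S_\beta b^{-1}$.
For all but countably many $x$, there is consequently an $\alpha$ with
$xA\cap S\subseteq S_\alpha$. Then $f_x(a)=\pi_\alpha(y_\alpha^{-1}xa)$
for all $a\in A$.

(c) Let $x\neq x'$ and put $s=x'x^{-1}$. Choose $\alpha\geq\rk(s)$ with
$\supp\pi_\alpha=\{e\}$. The only element of $S$ of rank $\alpha+1$ is
$y_\alpha$, and $sy_\alpha$ is a different element of that rank. For
$a=x^{-1}y_\alpha$ we obtain $f_x(a)\neq o=f_{x'}(a)$.
\end{proof}

\subsection{Almost disjoint translates}

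\begin{lemma}[Disjoint tails]\label{lem:thin}
Let $G$ be a group of infinite cardinality $\kappa$. There are sets
$E_j\subseteq G$ $(j<\kappa)$ of cardinality $\kappa$, and subsets
$E_{j,g}\subseteq E_jg$ $(g\in G)$, such that
$|E_jg\setminus E_{j,g}|<\kappa$ and the sets $E_{j,g}$ are disjoint for
distinct pairs $(j,g)$.
\end{lemma}

\begin{proof}
Enumerate $G$ without repetition as $(g_\beta)_{\beta<\kappa}$, and put
$F_\alpha=\{g_\beta:\beta\leq\alpha\}$. Recursively choose $t_\alpha$
outside $\bigcup_{\beta<\alpha}t_\beta F_\beta F_\alpha^{-1}$. This set
is finite if $\alpha$ is finite and has at most $|\alpha|$ elements
otherwise, so the choice is possible. The elements $t_\alpha g_\beta$
with $\beta\leq\alpha$ are then distinct for distinct pairs
$(\alpha,\beta)$. Partition $\kappa$ into sets $I_j$ $(j<\kappa)$ of
cardinality $\kappa$, and put
\[
 E_j=\{t_\alpha:\alpha\in I_j\},\qquad
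 E_{j,g_\beta}=\{t_\alpha g_\beta:\alpha\in I_j,\ \alpha\geq\beta\}.
 \qedhere
\]
\end{proof}

\section{Tychonoff realization}\label{sec:tych}

In this section $G$ is a group of cardinality $\kappa\geq\cc$. Fix a
well-order $\prec$ of $G$ and distinct points
$c_0,c_1,\ldots\in C\setminus\{o\}$. Call a triple $(a_0,a_1,a_2)$ of
distinct elements of $G$ \emph{increasing} if
\[
 a_0^{-1}a_1\prec a_0^{-1}a_2.
\]
A \emph{marker} is a pattern $\pi$ whose support consists of distinct
elements $a_0,a_1,\ldots$, where $\pi(a_n)=c_n$ for all $n$ and
$(a_0,a_1,a_2)$ is increasing. Left translations preserve increasing
triples, so every shift of a marker is a marker.

Let $\mathcal P$ consist of all finitely supported patterns together with
one marker for each increasing triple. Since $|C|=\cc\leq\kappa$, we have
$|\mathcal P|=\kappa$. Take $f$ from Lemma~\ref{lem:sparse}, and put
\[
 X=\{f_x:x\in G\}\subseteq C^G.
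\]
Let $X^\delta$ be the set of all $t\in C^G$ such that
$\pr_A(t)\in\pr_A(X)$ for every countable $A\subseteq G$. By
Lemma~\ref{lem:sparse}(a), $\mathcal P\subseteq X^\delta$. In particular,
Lemma~\ref{lem:proj} applies to $X$.

\begin{lemma}[Recognition of increasing triples]\label{lem:triples}
Suppose that $t\in X^\delta$ has countably infinite support and that
$t(a_i)=c_i$ for $i=0,1,2$. Then $(a_0,a_1,a_2)$ is increasing.
\end{lemma}

\begin{proof}
Put $A=\supp t$, and let $N$ be the countable set of exceptions in
Lemma~\ref{lem:sparse}(b) for this $A$. Every $f_z$ has uncountable
support, so for each $z\in N$ there is $b_z\in G$ with
$f_z(b_z)\neq t(b_z)$. Choose $x$ such that $f_x$ agrees with $t$ on
$A\cup\{b_z:z\in N\}$. Then $x\notin N$. Hence $t$ agrees on $A$ with a
shift of a member of $\mathcal P$. This shift has infinite support, so it
is a marker. It takes the values $c_0,c_1,c_2$ at $a_0,a_1,a_2$, which
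proves the claim.
\end{proof}

\begin{proposition}[The Tychonoff construction]\label{prop:tych}
The group $G$ is realized by a connected Tychonoff topology of weight
$\kappa$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sparse}(c), we may identify $G$ with the Tychonoff
space $X$ through $x\mapsto f_x$. The identity
\begin{equation}\label{eq:shift}
 f_{xg}(a)=f_x(ga)
\end{equation}
shows that $R_g$ is induced by a permutation of coordinates. It is
therefore a homeomorphism.

\emph{Homeomorphisms permute coordinates.} Let $h\in\Homeo(X)$. For
$a\in G$, the map $t\mapsto h(t)(a)$ is continuous and nonconstant. By
Lemma~\ref{lem:proj} it equals $t\mapsto t(\sigma(a))$ for some
$\sigma(a)\in G$. Thus $h(t)=t\circ\sigma$ for $t\in X$. Similarly
$h^{-1}(t)=t\circ\theta$ for some $\theta:G\to G$. Distinct coordinate
projections differ on the dense set $X$, so $\sigma$ and $\theta$ are
mutually inverse bijections.

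\emph{The permutation is a translation.} By the definition of $X^\delta$,
the map $t\mapsto t\circ\sigma$ sends $X^\delta$ into itself. Let
$(a_0,a_1,a_2)$ be increasing, with marker $\pi\in\mathcal P$. Then
$\pi\circ\sigma\in X^\delta$ has countably infinite support and takes the
value $c_i$ at $\theta(a_i)$. By Lemma~\ref{lem:triples}, $\theta$ sends
increasing triples to increasing triples. Taking $a_0=e$, we see that
\[
 a\longmapsto\theta(e)^{-1}\theta(a)
\]
is an order-preserving bijection of the well-ordered set
$G\setminus\{e\}$. It is therefore the identity. Hence $\sigma(a)=ga$
with $g=\theta(e)^{-1}$, and $h=R_g$ by \eqref{eq:shift}.

\emph{Connectedness and weight.} A disconnection of $X$ would give a
continuous map $X\to C$ with exactly two values. Every coordinate
projection maps $X$ onto $C$, so Lemma~\ref{lem:proj} excludes this.

The weight of $X$ is at most that of $C^G$, which is $\kappa$. Given
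fewer than $\kappa$ nonempty open subsets of $X$, choose inside each the
trace of a nonempty basic box. Some coordinate $a$ is restricted by none
of these boxes. If $V\subseteq C$ is nonempty, open and not dense, then
by density of $X$ none of the given sets is contained in
$\{t\in X:t(a)\in V\}$. So they do not form a base.
\end{proof}

\section{Hausdorff realization}\label{sec:haus}

Now let $G$ be a group of any infinite cardinality $\kappa$. A set is
\emph{small} if it has fewer than $\kappa$ elements, and \emph{large}
otherwise. \emph{Almost all} means all outside a small set, and
$A\subseteq^*B$ means that $A\setminus B$ is small. We only take finite
unions of small sets, so $\kappa$ may be singular.

Rename the $\kappa$ sets supplied by Lemma~\ref{lem:thin} as
\[
 E,\qquad A_\alpha\ \ (\alpha<\kappa),\qquad T_d\ \ (d\in G).
\]
Their trimmed translates are written $A_{\alpha,g}\subseteq A_\alpha g$
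and $T_{d,p}\subseteq T_dp$. The trimmed translates are pairwise
disjoint, and any two differently indexed untrimmed translates, including
the sets $Eg$, have small intersection.

\subsection{A hypergraph with automorphism group $R(G)$}
Enumerate $G$ without repetition as $(g_\beta)_{\beta<\kappa}$, and put
\[
 B_\alpha=\{g_\beta:\beta<\alpha\},\qquad D_\alpha=E\sd B_\alpha,\qquad
 \mathcal H=\{D_\alpha g:\alpha<\kappa,\ g\in G\}.
\]

\begin{lemma}[Rigidity of the hypergraph]\label{lem:hyper}
A permutation $h$ of $G$ that permutes the members of $\mathcal H$ is a
right translation.
\end{lemma}

\begin{proof}
The set $D_\alpha g\sd D_\beta g'$ is small if and only if $g=g'$. After
composing with a right translation, we may therefore assume that $h$
permutes the sets $D_\alpha$. Say that $D$ lies between $D'$ and $D''$ if
$D'\cap D''\subseteq D\subseteq D'\cup D''$. For $\alpha>0$, the set
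$D_\alpha$ lies between $D_0$ and $D_{\alpha+1}$. The set $D_0=E$ does
not lie between two others, since all the others differ from it at $g_0$.
Hence $h(E)=E$, and $h$ permutes the sets $B_\alpha=E\sd D_\alpha$. These
are well-ordered by inclusion, so each is fixed. Thus $h$ fixes every
$g_\beta$.
\end{proof}

\subsection{The topology and its limit sets}
Declare $U\subseteq G$ open if every $x\in U$ satisfies both of the
following conditions.
\begin{enumerate}
\item[(O1)] $T_dx\subseteq^*U$ for every $d\in G$.
\item[(O2)] Whenever $x=dg$ with $d\in D_\alpha$, we have
$T_dp\subseteq^*U$ for almost all $p\in A_\alpha g$.
\end{enumerate}
The open sets are closed under unions, finite intersections and right
translations. They form a topology $\tau$ with
$R(G)\leq\Homeo(G,\tau)$.

\begin{lemma}[Simultaneous separation]\label{lem:separate}
Suppose that $Z\subseteq G$ has small intersection with every $T_{d,p}$.
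There are pairwise disjoint sets $U_z\ni z$ $(z\in Z)$ with the following
property. The set $U_z$ is open provided that it misses $D_\alpha g$ for
every pair $(\alpha,g)$ for which $Z\cap A_{\alpha,g}$ is large.
\end{lemma}

\begin{proof}
Give each $q\in T_{d,p}\setminus Z$ a \emph{parent}, namely
\[
 \begin{cases}
 dg,&\text{if }p\in A_{\alpha,g}\setminus Z\text{ and }d\in D_\alpha
      \text{ for some }(\alpha,g),\\
 p,&\text{otherwise}.
 \end{cases}
\]
Disjointness of the trimmed translates makes this well defined. No other
point has a parent. Let $U_z$ consist of $z$ and all points from which
$z$ is reached by repeatedly passing to the parent. The points of $Z$
have no parents, so the sets $U_z$ are pairwise disjoint.

Assume the proviso for $U_z$, and let $x\in U_z$. Either $x=z$ or $x$
lies in one of the sets $T_{d,p}$. In both cases $x$ lies in no
$A_{\alpha,g}\setminus Z$. Hence, for each $d$, all points of
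$T_{d,x}\setminus Z$ have parent $x$. This gives (O1).

If $x=dg$ with $d\in D_\alpha$, then $U_z$ meets $D_\alpha g$, so
$Z\cap A_{\alpha,g}$ is small. For every $p\in A_{\alpha,g}\setminus Z$,
all points of $T_{d,p}\setminus Z$ have parent $x$. This gives (O2).
\end{proof}

Taking for $Z$ a two-point set shows that $\tau$ is Hausdorff. For a
large set $P\subseteq G$, define
\[
 \Theta(P)=\{x\in G:P\subseteq^*\overline U
                 \text{ for every open }U\ni x\}.
\]
Call $L$ a \emph{limit set} if there is a large $P$ such that
$\Theta(P')=L$ for every large $P'\subseteq P$. Every homeomorphism
permutes the limit sets.

\begin{lemma}[Recovery of the hypergraph]\label{lem:limits}
The limit sets with at least two points are exactly the members of
$\mathcal H$.
\end{lemma}

\begin{proof}
We compute $\Theta(P)$ for three kinds of large set $P$.

First suppose that $P$ has small intersection with every $T_{d,p}$ and
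every $A_{\alpha,g}$. Given $x$, apply Lemma~\ref{lem:separate} to
$Z=P\cup\{x\}$. All the sets $U_z$ are open, so
$\overline{U_x}\cap P\subseteq\{x\}$. Thus $\Theta(P)=\nul$.

Next suppose that $P\subseteq T_{d,p}$. By (O1), every neighborhood of
$p$ contains almost all of $P$. Since $\tau$ is Hausdorff,
$\Theta(P)=\{p\}$.

Finally suppose that $P\subseteq A_{\alpha,g}$. Let $d\in D_\alpha$, and
let $U$ be an open set containing $dg$. By (O2), almost all $p\in P$
satisfy $T_dp\subseteq^*U$. By (O1), each such $p$ lies in $\overline U$.
Hence $D_\alpha g\subseteq\Theta(P)$. For $x\notin D_\alpha g$, put
\[
 Z=P\cup D_\alpha g\cup\{x\}.
\]
As $D_\alpha g\subseteq^*Eg$, the set $Z$ has small intersection with
every $T_{d,p}$ and with every $A_{\beta,g'}$ other than $A_{\alpha,g}$.
In Lemma~\ref{lem:separate}, the only point of $Z$ in $U_z$ is $z$. So
$U_z$ is open for each $z\in Z\setminus D_\alpha g$. It follows that
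$\overline{U_x}$ misses the large set $P\setminus(D_\alpha g\cup\{x\})$.
Thus $\Theta(P)=D_\alpha g$.

The last case shows that each member of $\mathcal H$ is a limit set.
Every large set has a large subset of one of the three kinds, which gives
the converse.
\end{proof}

\begin{proposition}[The Hausdorff construction]\label{prop:haus}
The Hausdorff topology $\tau$ is connected and realizes $G$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:hyper} and~\ref{lem:limits} give
$\Homeo(G,\tau)=R(G)$. Let $U$ be clopen. A large set cannot be almost
contained both in $U$ and in its complement. So each limit set lies
entirely in one of these two sets. Every $D_\alpha$ meets $D_0$, and
$\bigcup_\alpha D_\alpha=G$. Therefore $U=\nul$ or $U=G$.
\end{proof}

\section{Complete metric examples}\label{sec:metric}

Fix an infinite cardinal $\kappa=\kappa^{\aleph_0}$. In particular,
$\kappa\geq\cc$.

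\subsection{A large rigid piece}

\begin{lemma}\label{lem:piece}
There is a connected complete metric space $(M,\rho)$ of weight and
cardinality $\kappa$ that has no cut point and no homeomorphism other
than the identity.
\end{lemma}

\begin{proof}
The continuum $C$ has no cut point. Indeed, if $C\setminus\{z\}$ were the
union of two disjoint nonempty open sets, collapsing one of them to $z$
would give a continuous self-map that is neither constant nor the
identity. Since $C$ is not a simple closed curve, there are distinct
$p,q\in C$ with $C\setminus\{p,q\}$ connected.

Take the ordinals below $\kappa$ as vertices. For $\alpha<\beta<\kappa$,
attach a copy $C_{\alpha\beta}$ of $C$, identifying $p$ with $\alpha$ and
$q$ with $\beta$. On the resulting set $M$, let $\rho$ be the infimum of
the lengths of finite chains whose consecutive points share a copy. Each
copy is isometrically embedded, the vertex set is uniformly discrete, and
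the sets $C_{\alpha\beta}\setminus\{\alpha,\beta\}$ are open. The weight
and cardinality are $\kappa$.

A Cauchy sequence has a subsequence that either lies in one compact copy
or has its terms in distinct copies. In the second case the terms
approach the vertex set, and so converge to a vertex. Thus $M$ is
complete. It is connected and has no cut point, because the same holds
for $C$ and a complete graph stays connected when a vertex is deleted.

The vertices are exactly the points with no separable neighborhood. A
homeomorphism therefore permutes the vertices, the components
$C_{\alpha\beta}\setminus\{\alpha,\beta\}$ of their complement, and the
closures $C_{\alpha\beta}$ of these components. Between a copy and its
image it induces the identity of $C$. Hence it preserves the order of the
vertices, fixes all of them, and fixes every copy pointwise.
\end{proof}

\subsection{Reduced words}
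A \emph{letter} is a pair $(a,b)$ of distinct points of $M$. Its length
is $\rho(a,b)$ and its inverse is $(b,a)$. A \emph{word} $u$ is a family
of letters indexed by a linearly ordered set, taken up to order
isomorphism, whose total length $|u|$ is finite. The index set is then
countable, but it need not have a first element. We write $\nul$ for the
empty word and $uv$ for concatenation. The word $u^{-1}$ is obtained by
reversing the order and inverting each letter.

Distinct initial segments of a word have distinct lengths. The common
initial segments of a nonempty family of words thus form a chain, and its
union is the longest one. For two words we denote it by $u\wedge v$.

A word is \emph{reduced} if it has no two consecutive letters
$(a,b)(b,c)$, where $c=a$ is allowed, and no segment $w^{-1}w$ with
$w\neq\nul$. Let $W$ be the set of reduced words. Two words are
\emph{aligned} if both have first letters and these letters have the same
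first coordinate. For $u,v\in W$ with $u\wedge v=\nul$, put
\[
 [u,v]=
 \begin{cases}
 (u')^{-1}(a,b)\,v',&\text{if }u=(m,a)u'\text{ and }v=(m,b)v',\\
 u^{-1}v,&\text{if $u$ and $v$ are not aligned}.
 \end{cases}
\]
Extend this to all pairs in $W$ by $[wu,wv]=[u,v]$.

The word $[u,v]$ is reduced. To see this, note that a forbidden segment
is centered at a cut of the word, and that $w^{-1}w$ stays forbidden when
$w$ is replaced by a nonempty initial segment. So only the new junctions
need checking. In the second line, a forbidden segment at the junction
would make $u,v$ aligned or give $u\wedge v\neq\nul$. In the first line,
it would make $u'$ begin with a letter $(a,c)$ or $v'$ begin with a
letter $(b,c)$, although $u$ and $v$ are reduced. We also have
\[
 [\nul,u]=u,\qquad [v,u]=[u,v]^{-1},\qquad
 [u,v]=\nul\iff u=v.
\]

\begin{lemma}[Change of base point]\label{lem:base}
For all $x,u,v\in W$ we have $[[x,u],[x,v]]=[u,v]$.
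\end{lemma}

\begin{proof}
The assertion depends only on the pairwise brackets of the three words.
Delete their longest common initial segment. At most one of the three
pairwise meets is now nonempty.

If one is, write the words, in some order, as $wp$, $wq$ and $r$, where
$w\neq\nul$ and $p\wedge q=w\wedge r=\nul$. Put $r'=[w,r]$. By
definition $[wp,r]=p^{-1}r'$. This word is reduced, so $p$ and $r'$ have
empty meet and are not aligned. Hence $[wp,r]=[p,r']$, and similarly for
$q$. The triple $p,q,r'$ has the same pairwise brackets as the given one.
We may therefore assume that all three meets are empty.

If neither $u$ nor $v$ is aligned with $x$, the left side is
$[x^{-1}u,x^{-1}v]=[u,v]$. Otherwise we may suppose, by symmetry, that
$x=(m,a)x'$ and $u=(m,b)u'$. If $v$ is not aligned with $x$, the left
side is
\[
 [(a,b)u',(a,m)v]=(u')^{-1}(b,m)\,v=[u,v].
\]
If $v=(m,c)v'$, it is
\[
 [(a,b)u',(a,c)v']=(u')^{-1}(b,c)\,v'=[u,v].\qedhere
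\]
\end{proof}

Put $\Phi_x(u)=[x,u]$, and let $d(u,v)$ be the length of $[u,v]$. By
Lemma~\ref{lem:base}, $\Phi_x$ preserves brackets and has inverse
$\Phi_{x^{-1}}$. It sends $x$ to $\nul$. The triangle inequality in $M$
gives $d(u,v)\leq|u|+|v|$, which is the triangle inequality through
$\nul$. Applying $\Phi_x$ gives it through any $x$. Thus $d$ is a metric,
and the isometry group of $(W,d)$ is transitive. For $m\in M$, the
formulas
\[
 j_m(m)=\nul,\qquad j_m(b)=(m,b)\quad(b\neq m)
\]
define an isometric embedding $j_m:M\to W$.

Say that two nonempty reduced words lie in the same \emph{branch} if they
are aligned or have a nonempty meet. This is an equivalence relation.
Words $u,v$ in different branches satisfy $d(u,v)=|u|+|v|$, so the
branches are open.

\begin{lemma}[Completeness]\label{lem:complete}
The metric space $(W,d)$ is complete.
\end{lemma}

\begin{proof}
Let $(u_k)$ be a Cauchy sequence. Let $\varepsilon_n$ be the diameter of
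$\{u_k:k\geq n\}$, and let $w_n$ be the longest common initial segment of
these words. If $k\geq n$ and $q$ is an initial segment of $u_k$ longer
than $w_n$, then
\begin{equation}\label{eq:tail}
 d(q,u_k)\leq\varepsilon_n.
\end{equation}
Indeed, some $u_l$ with $l\geq n$ does not begin with $q$, and then
$[u_l,u_k]$ contains all the letters of $u_k$ after $q$.

The words $w_n$ increase and have bounded length, so they converge to
their union $w\in W$. Suppose that they are not eventually constant. For
each $n$ and all large $k$, \eqref{eq:tail} gives
$d(w_k,u_k)\leq\varepsilon_n$. Hence $u_k\to w$.

Otherwise, after discarding finitely many terms and applying $\Phi_w$, we
may assume that every $w_n$ is empty. The lengths $|u_k|$ converge, and
we are done if their limit is zero. If it is positive, the $u_k$
eventually lie in one branch. A word with no first letter has arbitrarily
short nonempty initial segments, so for such a $u_k$ the inequality
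\eqref{eq:tail} would give $|u_k|\leq\varepsilon_k$. Thus, for large $k$,
the word $u_k$ begins with a letter $(m,b_k)$, where $m$ is fixed. By
\eqref{eq:tail}, $d(j_m(b_k),u_k)\leq\varepsilon_k$. So $(b_k)$ is Cauchy
in $M$, and $u_k\to j_m(\lim b_k)$.
\end{proof}

\subsection{Recovery of words from the topology}

\begin{lemma}[Cut points]\label{lem:cut}
Let $x,u\in W$ be distinct and nonempty. Then $\nul$ and $u$ lie in
different components of $W\setminus\{x\}$ if and only if $x$ is an
initial segment of $u$.
\end{lemma}

\begin{proof}
We first show that the branches are the components of
$W\setminus\{\nul\}$. Let $p$ be a nonempty initial segment of $v\in W$,
and let $I$ be the set of initial segments of $v$ that contain $p$. The
set $I$ is closed under unions and intersections, so the length function
maps it isometrically onto a compact subset of $\mathbb R$. Each gap of
$I$ has endpoints $s$ and $s(a,b)$ for some letter $(a,b)$. Both
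endpoints lie in
\[
 \{s\}\cup\{s(a,c):c\neq a\},
\]
which is a copy of $M$ not containing $\nul$.

The union of $I$ and these copies is connected. For if it were split into
two nonempty relatively clopen sets, both would meet $I$. Two points of
$I$ in different parts, at the least possible distance, would then bound
a gap and so lie in one connected copy of $M$. Thus $p$ and $v$ lie in
the same component of $W\setminus\{\nul\}$. Moreover,
$j_m(M\setminus\{m\})$ is connected for each $m$. It follows that each
branch lies in one component. As the branches are open, they are the
components.

Now apply $\Phi_x$. The points $\nul$ and $u$ lie in different components
of $W\setminus\{x\}$ exactly when $x^{-1}$ and $r=[x,u]$ lie in different
branches. If they do, Lemma~\ref{lem:base} gives $u=[x^{-1},r]=xr$.
Conversely, if $u=xr$, then $x^{-1}$ and $r$ lie in different branches
because $u$ is reduced.
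\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
The space $W$ contains a copy of $M$ and has at most
$\kappa^{\aleph_0}=\kappa$ points, so its weight is $\kappa$. It is
complete, and its isometry group is transitive. It remains to show that a
homeomorphism $h$ fixing $\nul$ is the identity.

By Lemma~\ref{lem:cut}, $h$ is an automorphism of the order by initial
segments. It therefore permutes the one-letter words. It also permutes
the branches, so it maps each $j_m(M)$ onto some $j_{m'}(M)$. By
Lemma~\ref{lem:piece}, $j_{m'}^{-1}hj_m$ is the identity of $M$.
Evaluating at $m$ gives $m'=m$. Hence $h$ fixes every one-letter word.

For any $s\in W$, the homeomorphism $\Phi_{h(s)}h\Phi_s^{-1}$ also fixes
$\nul$, so the preceding paragraph applies to it. Consequently
\[
 [h(s),h(t)]=[s,t]\qquad\text{whenever $[s,t]$ is a single letter}.
\]
The letters of a word $u$, in their order, are the brackets of its pairs
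of consecutive initial segments. Since $h$ maps the ordered set of
initial segments of $u$ onto that of $h(u)$ and preserves these brackets,
$h(u)=u$.
\end{proof}

\section{Sharpness and exact cardinalities}\label{sec:sharp}

The lower bound is the standard observation that a homogeneous
zero-dimensional space admits local exchanges; compare \cite{AvM}.

\begin{lemma}[Small Tychonoff spaces]\label{lem:small}
A Tychonoff space $X$ with $2<|X|<\cc$ is not uniquely homogeneous.
\end{lemma}

\begin{proof}
Every continuous map $X\to[0,1]$ omits a value in $(0,1)$. Hence the
clopen sets form a base. Let $x,y,z$ be distinct, and suppose that a
homeomorphism $h$ sends $x$ to $y$. Choose a clopen set $U\ni x$ such
that $U$ and $h(U)$ are disjoint and omit $z$. The map equal to $h$ on
$U$, to $h^{-1}$ on $h(U)$, and to the identity elsewhere is a
homeomorphism. It fixes $z$ and moves $x$.
\end{proof}

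\begin{proof}[Proof of Theorems~\ref{thm:tych} and~\ref{thm:haus}]
Propositions~\ref{prop:tych} and~\ref{prop:haus} give the required
topologies. Lemma~\ref{lem:small} shows that $|G|\geq\cc$ is necessary in
the Tychonoff case. A finite Hausdorff space is discrete, so the same
lemma excludes finite groups of order greater than two in the Hausdorff
case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:card}]
A uniquely homogeneous space has the same cardinality as its
homeomorphism group, and there are groups of every infinite cardinality.
Apply Theorems~\ref{thm:tych} and~\ref{thm:haus}.
\end{proof}

\begin{remark}
The groups of order one and two are realized by the discrete topology, so
the two classifications cover all groups. We do not determine which
groups are realized by a metrizable topology, or which uncountable groups
of order less than $\cc$ are realized by a regular Hausdorff topology.
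\end{remark}

\end{document}
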